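# Exact solitary waves in diatomic granular and Fermi–Pasta–Ulam–Tsingou chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an infinite chain in which particles of mass $1$ alternate with particles of mass $\mu$. For Hertzian contacts without precompression, we prove that exact solitary waves exist for an infinite sequence of mass ratios $\mu_n\to0$, and we give the asymptotics of this sequence. This establishes a conjecture of Jayaprakash, Starosvetsky and Vakakis. We also obtain ripple-free solitary waves of large speed in the precompressed chain and in the diatomic Fermi–Pasta–Ulam–Tsingou lattice. A mirror symmetry reduces the absence of radiation to one real equation. We solve it by showing that a certain phase makes infinitely many turns as $\mu\to0$.

## 1 Introduction

A chain of identical beads can carry a compression pulse without any loss. In this article, we ask whether this is still possible when heavy and light beads alternate. The displacements $u_j$ satisfy
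$$m_j\ddot u_j=F(u_{j-1}-u_j)-F(u_j-u_{j+1}),\qquad m_{2j}=1,\quad m_{2j+1}=\mu,\qquad j\in\mathbb Z.\tag{1}$$
With $s_+=\max(s,0)$ and $s_0>0$, the three forces we have in mind are
$$F(s)=s_+^{3/2},\qquad F(s)=(s_0+s)_+^{3/2}-s_0^{3/2},\qquad F(s)=s+s^2.\tag{2}$$
They describe the Hertz chain, the precompressed Hertz chain and the Fermi–Pasta–Ulam–Tsingou (FPUT) lattice. In general, a pulse leaves the light particles oscillating behind it and so loses energy. We look for *solitary waves*, which travel with a fixed shape and leave the chain at rest.

For $\mu=1$, the theory is well developed. The solitary wave of the Hertz chain was discovered by Nesterenko [20]. Its existence follows from the theorem of Friesecke and Wattis [12], as MacKay observed [19]. Its shape and decay are studied in [7, 13, 22].

For the diatomic Hertz chain, Jayaprakash, Starosvetsky and Vakakis [15] found solitary waves numerically at special mass ratios, for which the motion of the light beads is symmetric. On the basis of a formal slow–fast analysis, they conjectured that there are infinitely many such "anti-resonances". Experiments are reported in [21]. For forces with a linear part, similar mass ratios were predicted by formal asymptotics and computations in [23, 18, 10].

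The rigorous results for the diatomic FPUT lattice are due to Faver and Wright [11] (long waves), Hoffman and Wright [14] (small $\mu$) and Faver and Hupkes [9] ($\mu$ close to $1$). They provide a localized core superposed on a small periodic ripple, and they leave open whether the ripple can vanish. Exact solitary waves are known in mass-in-mass lattices [17, 8], but there the additional mass is a linear resonator which can be eliminated explicitly. To our knowledge, no solitary wave of (1) with $\mu\neq1$ has been proved to exist for any of the forces (2).

Our approach comes from the work of Chesnel, Nazarov and Pagneux [6] on acoustic waveguides. They use a mirror symmetry to reduce a scattering problem to half of the domain. A long branch then makes a reflection coefficient turn around the unit circle, and the intermediate value theorem gives exact cancellation for infinitely many lengths. Here the mirror is time reversal. The role of the branch is played by the time interval during which a light bead is squeezed between its neighbours. Measured in periods of this bead, the interval has a length of order $\mu^{-1/2}$. Related arguments for reversible ordinary differential equations can be found in [3, 4].

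Two further ingredients are needed. First, the monatomic wave must be nondegenerate. We prove this by total positivity [16], in the spirit of Albert [2]. Second, the oscillation whose phase turns must have a nonzero amplitude. We show that it is created in a thin layer at the foot of the wave, and we bound its amplitude from below.

In Section 2, we use the symmetry to obtain a problem on a half-line. Section 3 contains its asymptotic analysis. The Hertz chain is treated in Section 4 and forces with a linear part in Section 5. Section 6 discusses the limits of the results, and the Appendix contains two proofs postponed from the text. The main results are Proposition 4.1 (infinitely many mass ratios for the Hertz chain) and Proposition 5.1 (solitary waves for the precompressed and FPUT chains).

## 2 Setting

Let $F\in\mathscr C^1(\mathbb R)$ with $F(0)=0$. A *solitary wave* of speed $c>0$ is a nonconstant solution of (1) of the form
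$$u_{2j}(t)=X(ct-j),\qquad u_{2j+1}(t)=\tilde X(ct-j),$$
such that $X'$, $\tilde X'$ and the overlaps $a=X-\tilde X$, $b=\tilde X-X(\cdot-1)$ decay exponentially at $\pm\infty$.

We treat two homogeneous forces together:
$$F_0(s)=s_+^{3/2}\quad(p=3/2),\qquad F_0(s)=s^2\quad(p=2).\tag{3}$$
Set $\beta=2/(p-1)$, so that $\beta=4$ or $\beta=2$. Dividing the profiles by $c^\beta$ reduces the speed to $1$ and replaces $F$ by
$$F_c(s)=c^{-\beta p}F(c^\beta s).\tag{4}$$
This scaling leaves $F_0$ unchanged. We therefore take $c=1$.

Let $E$ be the space of continuous functions such that $\|f\|:=\sup e^{|t|}|f(t)|<\infty$. We use the same norm on $(-\infty;0]$. Define
$$\Lambda(t)=(1-|t|)_+,\qquad \Gamma(t)=(t+1)_+-(t-1)_+,\qquad \mathcal Vf(t)=\int_{-\infty}^t(t-\sigma)f(\sigma)\,d\sigma.$$
The function $\Gamma-1$ is odd, and $\Gamma$ vanishes on $(-\infty;-1]$. Hence convolution with $\Gamma$ maps odd elements of $E$ boundedly to even elements of $E$.

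Write $a=r+y$, $b=r-y$ and $\varepsilon=\mu/(2+\mu)$. Set
$$P(r,y)=\frac{F(r+y)+F(r-y)}2,\qquad Q(r,y)=\frac{F(r+y)-F(r-y)}2,$$
$$\mathcal G(P,Q)(t)=\tfrac12\big[(P-Q)(t+1)-(P+Q)(t-1)\big].$$
If $P$ is even in $t$ and $Q$ is odd, then $\mathcal G(P,Q)$ is odd. We consider the problem
$$\left|\begin{array}{l}\text{Find } r\in E\setminus\{0\}\text{ even and } y\in E\text{ odd such that}\\[3pt] r=\tfrac12\Lambda*P(r,y)-\tfrac12\Gamma*Q(r,y),\\[3pt] y''+\varepsilon^{-1}Q(r,y)=\mathcal G\big(P(r,y),Q(r,y)\big).\end{array}\right.\tag{5}$$

A solution of (5) gives a solitary wave. Indeed, set $X=\mathcal V\big(F(b(\cdot+1))-F(a)\big)$ and $\tilde X=X-a$. By the first equation, $X-X(\cdot-1)$ and $2r$ have the same second derivative. Both vanish at $-\infty$, so they coincide, and $b=\tilde X-X(\cdot-1)$. The second equation then gives
$$\tilde X''=(\varepsilon^{-1}-1)Q=\big(F(a)-F(b)\big)/\mu.$$
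Thus (1) holds. Finally, $b(t)=a(-t)$ implies $\int F(a)=\int F(b)$, so $X'$ decays exponentially at both ends. So does $a'$, because $a,a''\in E$.

The symmetry is used as follows. We solve the equation for $y$ on $(-\infty;0]$ only, starting from rest at $-\infty$. The odd extension of $y$ is a solution on $\mathbb R$ if and only if
$$y(0)=0.\tag{6}$$
We will show that $y(0)$ changes sign infinitely often as $\varepsilon\to0$.

Until the end of Section 4, we take $F=F_0$. The formal limit of (5) is $y=0$, $r=R$, where
$$R=\tfrac12\Lambda*R^p,\qquad\text{so that}\qquad 2R''=R^p(\cdot+1)-2R^p+R^p(\cdot-1).\tag{7}$$
The following properties are proved in the Appendix.

**Proposition 2.1.** *Equation (7) has a smooth, positive, even solution $R$ which decays faster than any exponential. With*
$$k=pR^{p-1},\qquad \lambda=R'/R,\qquad \ell=1+|\lambda|,\qquad \mathcal Af=\tfrac12\Lambda*(kf),$$
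*the following statements hold.*

*i) The function $\lambda$ is strictly decreasing, and $\mathrm{Id}-\mathcal A$ is an isomorphism of the even part of $E$.*

*ii) On $\mathbb R$, for all $j\ge0$,*
$$|\lambda'|\le C\ell,\qquad e^{|t|}\le C\ell^3,\qquad \ell\le C(1+|\ln R|),$$
$$|R^{(j)}|\le C_j\ell^jR,\qquad \max_{|\sigma|\le1}R(t+\sigma)^p\le C\ell(t)^2R(t).$$

*iii) As $t\to-\infty$, we have $R''\sim\lambda^2R\sim\frac12R(\cdot+1)^p$.*

In particular, the values of $\ell$ at points a bounded distance apart are comparable. Moreover, every power of $\ell$ or of $e^{|t|}$ is $O(R^{-\delta})$ for all $\delta>0$.

## 3 Asymptotic analysis of the half-line problem as $\varepsilon\to0$

### 3.1 First corrector and scales

Define
$$g_0=\mathcal G(R^p,0),\qquad R_1=-\tfrac12(\mathrm{Id}-\mathcal A)^{-1}(\Gamma*g_0),\qquad g_1=\mathcal G(kR_1,g_0).\tag{8}$$
The functions $g_0,g_1$ are odd and $R_1$ is even. Proposition 2.1 gives
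$$|g_0^{(j)}|\le C_j\ell^{j+2}R,\qquad g_0\sim R''\sim\lambda^2R\quad\text{as }t\to-\infty.\tag{9}$$
We also have
$$|R_1^{(j)}|+|g_1^{(j)}|\le C_{j,\gamma}R^\gamma\qquad\text{for all }j\ge0,\ \gamma<1/p.\tag{10}$$

To see this, say that a function has order $\kappa\ge0$ if it and all its derivatives are $O(R^{\kappa'})$ for every $\kappa'<\kappa$. Then $k$ has order $p-1$ and $g_0$ has order $1$. By Proposition 2.1 ii), translation by at most $1$ and convolution with $\Lambda$ turn order $\kappa$ into order $\kappa/p$. The even function $\Gamma*g_0$ has order $1/p$, because log-concavity gives $\int_{-\infty}^{t+1}R^{\kappa'}\le CR(t+1)^{\kappa'}$ for $t\le-2$ and $\kappa'>0$.

The equation $R_1=\mathcal AR_1-\frac12\Gamma*g_0$ shows by induction that all derivatives of $R_1$ are bounded. It then improves the order of $R_1$ from $\kappa$ to $\min(1,p-1+\kappa)/p$. Starting from $0$, we reach $1/p$ in at most three steps. Consequently $kR_1$ has order $1$ and $g_1$ has order $1/p$, which proves (10). Note that $2-p<1/p$.

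The local frequency of a light particle and its phase are
$$\omega=\sqrt{k/\varepsilon},\qquad S(t)=\int_{-\infty}^t\omega.$$
Thus
$$S(0)=I/\sqrt\varepsilon\qquad\text{with}\qquad I:=\int_{-\infty}^0\sqrt{pR^{p-1}}\,dt.\tag{11}$$
On $(-\infty;0]$, the function $\omega$ increases from $0$, while $\lambda$ decreases from $+\infty$ to $0$. Let $t_*$ be the unique point where they coincide. It depends continuously on $\varepsilon$. Set
$$L=\lambda(t_*),\qquad r_*=R(t_*),\qquad \eta=|t_*|\,\varepsilon^{1/(p-1)}.$$
Then $pr_*^{p-1}=\varepsilon L^2$, so $\eta$ is a constant multiple of $|t_*|r_*L^{-\beta}$. As $\varepsilon\to0$, we have $t_*\to-\infty$ and $L\to+\infty$, with $|t_*|\le C\ln L$ and $L\le C|\ln r_*|$. Hence
$$L|t_*|\,\eta/r_*\to0,\qquad L^jr_*^{1+\delta}=o(\eta)\quad\text{for all }j\ge0,\ \delta>0.\tag{12}$$

Introduce the stretched variable $\tau=L(t-t_*)$. Log-concavity gives $R\le r_*e^\tau$. From $|\lambda'|\le C\ell$ and (9), we obtain, locally uniformly in $\tau$,
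$$\frac R{r_*}\to e^\tau,\qquad \frac{g_0}{r_*L^2}\to e^\tau,\qquad \frac\omega L\to e^{\tau/\beta},\qquad S\to s:=\beta e^{\tau/\beta}.\tag{13}$$
The last limit uses dominated convergence. All $\tau$-derivatives of these functions are locally bounded, so they converge as well.

### 3.2 The problem at the foot of the wave

The limits (13) lead to the problem
$$\left|\begin{array}{l}H''+p^{-1}Q(e^\tau,H)=e^\tau\quad\text{in }\mathbb R,\\[3pt] H=O(e^\tau)\quad\text{as }\tau\to-\infty.\end{array}\right.\tag{14}$$
It describes a light bead pushed against a fixed wall by an exponentially accelerating piston. Near $-\infty$, it is equivalent to $H=e^\tau-p^{-1}\mathcal VQ(e^\tau,H)$, which has a unique solution by contraction. The first two non-oscillating terms at $+\infty$ are
$$H_{\rm sl}(\tau)=e^{(2-p)\tau}-(2-p)^2e^{(3-2p)\tau}.$$
The next statement, proved in the Appendix, says that the bead also acquires a nonzero oscillation.

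**Proposition 3.1.** *The solution of (14) exists on $\mathbb R$ and satisfies $|H|<e^\tau$. Regard $U_\infty=e^{\tau/(2\beta)}(H-H_{\rm sl})$ as a function of $s=\beta e^{\tau/\beta}$. There are $B>0$ and $\varphi\in\mathbb R$ such that*
$$\big(U_\infty-i\,\partial_sU_\infty\big)e^{-is}\to Be^{-i\varphi}\qquad\text{as }s\to+\infty.\tag{15}$$

### 3.3 The half-line problem

Fix $C_0>0$. Consider continuous data on $(-\infty;0]$ of the form
$$r=R+\varepsilon R_1+\rho,\qquad g=g_0+\varepsilon g_1+\xi,\qquad \|\rho\|+\|\xi\|\le C_0\eta,\tag{16}$$
and the problem
$$\left|\begin{array}{l}y''+\varepsilon^{-1}Q(r,y)=g\quad\text{in }(-\infty;0],\\[3pt] y=O(e^t)\quad\text{as }t\to-\infty.\end{array}\right.\tag{17}$$

**Proposition 3.2.** *For small $\varepsilon$, Problem (17) has a unique solution. As $\varepsilon\to0$, uniformly with respect to the data (16), we have $\sup|y|\to0$ and*
$$\|P(r,y)-R^p-k(r-R)\|+\|Q(r,y)-\varepsilon g_0\|=o(\eta),\tag{18}$$
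$$y(0)=B\,r_*\sqrt{L/\omega(0)}\,\Big(\cos\big(I/\sqrt\varepsilon-\varphi\big)+o(1)\Big).\tag{19}$$

*Proof.* Problem (17) is equivalent to $y=\mathcal Vg-\varepsilon^{-1}\mathcal VQ(r,y)$. For fixed $\varepsilon$, the right-hand side is a contraction near $-\infty$, which gives uniqueness. Let $T$ be large and independent of $\varepsilon$, and set $t_1=t_*+T/L$.

*Step 1: the region $t\le t_1$.* Here $R\le r_*e^T$. Choose $\gamma\in(2-p;1/p)$. By (10) and (12),
$$e^{|t|}\varepsilon(|R_1|+|g_1|)\le C\varepsilon R^\gamma\le C_Tr_*^{p-1+\gamma}=o(\eta).$$
Set $w=R+\eta e^t$. Using (9), we get $|r|+|\mathcal Vg|\le C_1w$ for small $\varepsilon$, with $C_1$ independent of $T$.

For $\sigma\le t\le t_*$, we have $R(\sigma)\le R(t)e^{-L(t-\sigma)}$. Therefore, for $T_0>0$,
$$\varepsilon^{-1}\mathcal V(w^{p-1})\le C\Big(e^{-(p-1)T_0}+(|t_*|e^{t_*})^{p-1}\Big)\qquad\text{for }t\le t_*-T_0/L.\tag{20}$$
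The function $w$ is increasing, so $\mathcal V(w^p)\le w\,\mathcal V(w^{p-1})$. On the set $|y|\le2C_1w$, we have $|Q|\le Cw^p$ and $|\partial_yQ|\le Cw^{p-1}$. If $T_0$ is large and $\varepsilon$ is small, the integral equation is thus a contraction on this set for the norm $\sup|y|/w$. This gives a solution with $|y|\le2C_1w$ for $\tau\le-T_0$.

In the variable $\tau$, the function $H_\varepsilon=y/r_*$ satisfies
$$H_\varepsilon''+p^{-1}Q(r/r_*,H_\varepsilon)=g/(r_*L^2).$$
Both $r/r_*$ and $g/(r_*L^2)$ tend to $e^\tau$ locally uniformly. Along any sequence of data with $\varepsilon\to0$, the functions $H_\varepsilon$ are precompact in $\mathscr C^1_{\rm loc}(-\infty;-T_0]$. Every limit is $O(e^\tau)$ and solves the equation in (14), so it equals $H$. By continuous dependence for ordinary differential equations, $y$ exists up to $t_1$ and
$$H_\varepsilon\to H\ \text{ in }\mathscr C^1_{\rm loc}(-\infty;T],\qquad |y|\le C_Tw\ \text{ for }t\le t_1.\tag{21}$$

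*Step 2: the region $t_1\le t\le0$.* In this step the constants do not depend on $T$. Set $x=R/r_*$ and $\theta=\ell^2/\omega^2$. Since $\lambda$ is comparable to $L$ on $[t_*;t_*+1]$, there is $c_0>0$ such that
$$\omega=Lx^{1/\beta},\qquad \ell\le2L,\qquad \theta\le4x^{-2/\beta},\qquad x\ge e^{c_0L\min(t-t_*,1)}.\tag{22}$$
In particular, $\theta$ is small when $T$ is large. By (10), $\varepsilon|R_1|\le C\varepsilon R^{2-p}\le C\theta R$, so $r/R$ is close to $1$.

Define
$$y_{\rm sl}=\varepsilon y_1+\varepsilon^2y_2,\qquad y_1=\frac{g_0}k,\qquad y_2=\frac{g_1-y_1''-(p-1)g_0R_1/R}{k}.$$
These functions are odd, so $y_{\rm sl}(0)=0$. From (9) and (10),
$$|\varepsilon y_1^{(j)}|\le C_j\ell^j\theta R,\qquad |\varepsilon^2y_2^{(j)}|\le C_j\ell^j\theta^2R.$$
For $|y|\le r/2$, we have
$$\partial_yQ(r,y)=pr^{p-1}\big(1+O(y^2/R^2)\big),$$
$$pr^{p-1}=k\big(1+(p-1)\varepsilon R_1/R+O(\theta^2+\eta/R)\big).$$
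Since $Q(r,0)=0$, the definition of $y_2$ yields
$$\varepsilon^{-1}Q(r,y_{\rm sl})=g_0+\varepsilon g_1-\varepsilon y_1''+O\big(\ell^2(\theta^2R+\eta)\big).\tag{23}$$
As long as $z=y-y_{\rm sl}$ satisfies $|z|\le R/4$, it follows that
$$z''+\omega^2z=\omega^2z\,O\big(\theta+\eta/R+z^2/R^2\big)+O\big(\ell^2(\theta^2R+\eta)\big).$$

We make the Liouville transformation
$$U=\frac{\omega^{1/2}z}{r_*L^{1/2}},\qquad W=(U-i\,\partial_SU)e^{-iS}.$$
Then $z/R=Ux^{-1-1/(2\beta)}$ and
$$\partial_S^2U+U=\frac{z''+\omega^2z}{r_*L^{1/2}\omega^{3/2}}-\omega^{-3/2}(\omega^{-1/2})''\,U.$$
The last term is $O(\theta|U|)$. Since $|dW/dt|=\omega|\partial_S^2U+U|$, (22) gives
$$\Big|\frac{dW}{dt}\Big|\le CL\Big(x^{-1/\beta}|U|+x^{-2}|U|^3+x^{1-9/(2\beta)}+\frac\eta{r_*}(1+|U|)\Big).$$
As $\beta\le4$, we deduce
$$\Big|\frac{dW}{dt}\Big|\le CL\Big(x^{-1/8}+\frac\eta{r_*}\Big)\big(1+|W|^3\big).\tag{24}$$
By (12) and (22),
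$$L\int_{t_1}^0\Big(x^{-1/8}+\frac\eta{r_*}\Big)dt\le Ce^{-c_0T/8}+o(1).\tag{25}$$

It remains to identify $W(t_1)$. By (13), $y_{\rm sl}/r_*\to H_{\rm sl}$ in $\mathscr C^1_{\rm loc}$ with respect to $\tau$; the terms containing $R_1$ and $g_1$ contribute $O(L^{-2})$. Together with (21), this shows that $W(t_1)$ tends to the left-hand side of (15) at $s=\beta e^{T/\beta}$.

For $T$ large and then $\varepsilon$ small, (24), (25) and a continuity argument show that $y$ exists on $[t_1;0]$, with $|W|\le B+1$, $|z|<R/4$ and $|y|<r/2$. The number $W(0)$ does not depend on $T$. Letting $\varepsilon\to0$ and then $T\to+\infty$, we obtain $W(0)\to Be^{-i\varphi}$. Since $y(0)=z(0)$ and $U=\operatorname{Re}(We^{iS})$, this proves (19).

On $[t_1;0]$, we also have $|y|\le C(\varepsilon L^2+r_*)$. With (21), this gives $\sup|y|\to0$.

*Step 3: the forces.* Fix a value of $T$ for which Step 2 applies. For $t\le t_1$, the two functions in (18) are $O(w^p+\varepsilon\ell^2R)$, and
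$$e^{|t|}(w^p+\varepsilon\ell^2R)\le C(r_*^{5/4}+\eta^p)=o(\eta).$$
For $t\in[t_1;0]$, Taylor's formula and (23) bound them by
$$C\big(\theta^2R^p+\varepsilon L^2\eta+r_*^{p-2}\eta^2+R^{p-1}|z|\big).$$
The second and third terms are $O(r_*^p)$, and the fourth is $O(r_*^{1+(p-1)/4})$. After multiplication by $e^{|t|}\le CL^3$, all three are $o(\eta)$ by (12). Finally,
$$e^{|t|}\theta^2R^p\le C\varepsilon^2\ell^7R^{2-p}.$$
If $p=3/2$, this is $O(\varepsilon^2)$, whereas $\eta=|t_*|\varepsilon^2$. If $p=2$, it is $O(\varepsilon^2L^7)$, whereas $\eta=|t_*|\varepsilon$. In both cases it is $o(\eta)$. $\square$

## 4 Solitary waves in the chain without precompression

Formula (19) shows that $y(0)$ has opposite signs at suitable values of $\varepsilon$, whatever the remainders $\rho,\xi$ are. We can therefore solve (6) and the equations for the heavy particles at the same time.

**Proposition 4.1.** *Let $F$ be one of the two forces (3). There are $n_0$ and mass ratios $\mu_n\to0$, $n\ge n_0$, such that the following statements hold.*

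*i) For $\mu=\mu_n$, the chain (1) has a solitary wave of every speed $c>0$. Its overlaps satisfy $b(t)=a(-t)$. For $c=1$, they converge uniformly to $R$ as $n\to+\infty$.*

*ii) With $I$ and $\varphi$ defined in (11) and (15),*
$$I\sqrt{2/\mu_n}=(n+\tfrac12)\pi+\varphi+o(1).\tag{26}$$

*iii) For the Hertz force, $a>0$ and $b>0$ on $\mathbb R$, so the beads never separate.*

*Proof.* Let $\mathcal B$ be the set of pairs $(N,Z)\in E^2$ with $N$ even, $Z$ odd and $\|N\|,\|Z\|\le1$. For $(N,Z)\in\mathcal B$, set
$$\rho=\tfrac\eta2(\mathrm{Id}-\mathcal A)^{-1}(\Lambda*N-\Gamma*Z),\qquad \xi=\mathcal G(k\rho+\eta N,\eta Z).$$
Then $\|\rho\|+\|\xi\|\le C_0\eta$ with a fixed $C_0$. Define $r,g$ on $\mathbb R$ by (16), and put
$$P^\sharp=R^p+k(r-R)+\eta N,\qquad Q^\sharp=\varepsilon g_0+\eta Z.$$
By (7) and (8), we have the exact identities
$$r=\tfrac12\Lambda*P^\sharp-\tfrac12\Gamma*Q^\sharp,\qquad g=\mathcal G(P^\sharp,Q^\sharp).\tag{27}$$
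Let $y$ solve (17). For $t\le0$, define
$$\hat N=\eta^{-1}\big(P(r,y)-R^p-k(r-R)\big),$$
$$\hat Z=\eta^{-1}\big(Q(r,y)-\varepsilon g_0-Q(r(0),y(0))\Lambda\big).$$
Since $g_0(0)=0$, we have $\hat Z(0)=0$. Extend $\hat N$ as an even function and $\hat Z$ as an odd one. By (18),
$$\|\hat N\|,\ \|\hat Z\|\le1/2\qquad\text{for small }\varepsilon.\tag{28}$$

Consider the intervals
$$\mathcal J_n=\big\{\varepsilon>0\ :\ |I/\sqrt\varepsilon-\varphi-(n+\tfrac12)\pi|\le d_n\big\}.$$
We let $d_n>0$ tend to $0$ so slowly that the remainder $o(1)$ in (19) has modulus at most $\frac12\sin d_n$ on $\mathcal J_n$ for large $n$. There is then a sign $\varsigma_n$ such that $\varsigma_ny(0)$ is positive at the left endpoint of $\mathcal J_n$ and negative at the right endpoint. At both endpoints, it is bounded away from zero uniformly on $\mathcal B$. With $\Pi_n$ the nearest-point projection onto $\mathcal J_n$, define
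$$\Phi(N,Z,\varepsilon)=\big(\hat N,\ \hat Z,\ \Pi_n(\varepsilon+\varsigma_ny(0))\big).$$
This map sends the closed convex set $\mathcal B\times\mathcal J_n$ into itself.

Fix $n$ large. Equip $\mathcal B$ with the unweighted supremum norm, which on $\mathcal B$ induces locally uniform convergence. The operator $\mathcal A$ turns locally uniformly convergent bounded sequences of $E$ into convergent sequences of $E$, and $(\mathrm{Id}-\mathcal A)^{-1}=\mathrm{Id}+(\mathrm{Id}-\mathcal A)^{-1}\mathcal A$. Hence $r$ and $g$ depend continuously on $(N,Z,\varepsilon)$ in the norm with weight $e^{|t|/2}$.

On a half-line $(-\infty;t_2]$ independent of $(N,Z,\varepsilon)$, the integral equation for $y$ is a uniform contraction on a set $\{|y|\le Ce^t\}$. This holds for both weights $e^{|t|}$ and $e^{|t|/2}$. On $[t_2;0]$, the function $y$ is a uniformly bounded solution of an ordinary differential equation with locally Lipschitz nonlinearity. Thus $\Phi$ is continuous. Moreover, $y$ is uniformly Lipschitz, and so is $r$ by (27). The image of $\Phi$ is therefore relatively compact.

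Schauder's theorem provides a fixed point. By the choice of $\varsigma_n$, its component $\varepsilon$ is not an endpoint of $\mathcal J_n$, so $y(0)=0$. It follows that $Q(r(0),y(0))=0$. After odd extension of $y$, we get $P^\sharp=P(r,y)$ and $Q^\sharp=Q(r,y)$ on $\mathbb R$. By (17) and (27), the pair $(r,y)$ solves (5). Taking $\mu_n=2\varepsilon/(1-\varepsilon)$ and using the scaling (4), we obtain i) and ii).

We turn to iii). Fix $T_0$ large and set $t_0=t_*-T_0/L$. For large $n$, the inequality $|H|<e^\tau$, together with (21) and Step 2 above, gives $a,b>0$ on $[t_0;0]$. The equations of motion read
$$a''+(1+\mu^{-1})a_+^{1/2}\,a=F(b(\cdot+1))+\mu^{-1}F(b),$$
$$b''+(1+\mu^{-1})b_+^{1/2}\,b=F(a(\cdot-1))+\mu^{-1}F(a).$$
Each has the form $f''+Vf=h$ with $V,h\ge0$. By (20), $\mathcal VV<1$ on $(-\infty;t_0]$.

For $t\le t_0$, let $\psi$ solve $\psi''+V\psi=0$ with $\psi(t)=0$ and $\psi'(t)=-1$. Integrating backwards gives, for $\sigma<t$,
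$$0<\psi(\sigma)\le t-\sigma,\qquad -1\le\psi'(\sigma)\le-1+\mathcal VV(t)<0.$$
Integration by parts then yields $f(t)=\int_{-\infty}^t\psi h$. Thus $a(t)>0$ if $b$ is positive somewhere before $t+1$, and $b(t)>0$ if $a$ is positive somewhere before $t$. Positivity therefore propagates from $[t_0;0]$ to $(-\infty;0]$, and to $\mathbb R$ by symmetry. $\square$

## 5 Solitary waves for forces with a linear part

When $F'(0)>0$, the chain supports linear optical waves, which are the source of the ripples in [11, 14, 9]. The construction of Section 4 only uses exponentially decaying functions and strict inequalities, so it survives the addition of a small linear term.

**Proposition 5.1.** *Let $F\in\mathscr C^1(\mathbb R)$ with $F(0)=0$. Assume that the rescaled force $F_c$ in (4) converges in $\mathscr C^1_{\rm loc}(\mathbb R)$ to one of the forces (3) as $c\to+\infty$. Then for every sufficiently large $n$ there is $c_n$ with the following property. For each $c\ge c_n$, there is a mass ratio $\mu$ with $\mu/(2+\mu)\in\mathcal J_n$ for which (1) has a solitary wave of speed $c$.*

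*This applies to the precompressed Hertz force, with $p=3/2$, and to $F(s)=s+s^2$, with $p=2$.*

*Proof.* Fix $n$. Keep the definitions of $r,g,P^\sharp,Q^\sharp$ from Section 4, so that (27) still holds. In (17) and in the definitions of $\hat N,\hat Z$, replace $P,Q$ by the functions $P_c,Q_c$ associated with $F_c$.

Choose a compact interval containing a fixed neighbourhood of $0$ and of all the values of $r\pm y$ obtained on $\mathcal B\times\mathcal J_n$. On this interval,
$$|F_c'-F_0'|\le\delta_c,\qquad |F_c(s)-F_0(s)|\le\delta_c|s|,\qquad\text{with }\delta_c\to0.$$
Since $\mathcal Ve^{\kappa t}=\kappa^{-2}e^{\kappa t}$ and $\varepsilon$ is bounded below on $\mathcal J_n$, the contraction on $(-\infty;t_2]$ persists for large $c$. Its fixed point $y_c$ satisfies $|y_c-y|\le C_n\delta_ce^t$. Gronwall's lemma extends the solution and this estimate to $[t_2;0]$.

Hence $\hat N$ and $\hat Z$ change by at most $C_n\delta_c$ in $E$, and $y(0)$ changes by at most $C_n\delta_c$, uniformly on $\mathcal B\times\mathcal J_n$. By (28), for large $c$ the modified map still sends this set into itself, and the signs at the endpoints are unchanged. It is continuous and compact for the same reasons as before. A fixed point satisfies $y_c(0)=0$ and solves (5) for the force $F_c$. Undoing the scaling gives the result. $\square$

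The intervals $\mathcal J_n$ are disjoint. Therefore the number of mass ratios which admit a solitary wave of speed $c$ exceeds any given bound once $c$ is large enough.

## 6 Concluding remarks

For the Hertz chain, we have obtained infinitely many mass ratios with exact solitary waves, and (26) shows that the numbers $\mu_n^{-1/2}$ are asymptotically equally spaced. The index $n_0$ is not explicit, so the proof does not certify the first few values computed in [15]. We have not proved that the mass ratio is unique in each interval, and we have not studied stability.

For forces with a linear part, the threshold $c_n$ depends on $n$. We therefore do not obtain infinitely many mass ratios at one fixed speed. In that regime the oscillation is expected to be exponentially small with respect to $\mu^{-1/2}$ [18], and Proposition 3.1 would have to be replaced by an analysis in complex time. The Toda force considered in [23, 18] is not covered either.

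## Appendix

We prove here the two results stated without proof in Sections 2 and 3.

**Proof of Proposition 2.1.**

*Existence.* This part is known [13, 22], and we recall the argument. Let $\chi$ be the indicator function of $(-1/2;1/2)$, so that $\Lambda=\chi*\chi$. We maximize $\int|\chi*f|^{p+1}$ over the unit ball of $\mathrm L^2(\mathbb R)$. By the Riesz rearrangement inequality, there is a maximizing sequence of nonnegative even functions which are nonincreasing on $(0;+\infty)$. The functions $\chi*f$ have the same shape and are bounded by $\min(1,|t|^{-1/2})$. Weak compactness and dominated convergence give a maximizer.

By the Euler–Lagrange equation, a positive multiple $R$ of $\chi*f$ solves (7). This equation forces $R>0$ everywhere, and then $R$ is smooth. It also gives $R(t-1)\le\frac12R(t)^p$ for $t\le0$, so $R$ decays faster than any exponential.

*Statement i).* We use the following form of the Perron–Frobenius theorem. Consider a compact nonnegative self-adjoint integral operator on a connected open set. Suppose that its range consists of continuous functions, and that its kernel is continuous, nonnegative and positive on the diagonal. Then its largest eigenvalue is simple, with an eigenfunction which does not vanish. Indeed, if $f$ maximizes the Rayleigh quotient, so does $|f|$, and the zero set of $|f|$ is both open and closed.

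Apply this to the operator $K$ on $\mathrm L^2(\mathbb R)$ with kernel
$$K(t,\sigma)=\tfrac12\sqrt{k(t)}\,\Lambda(t-\sigma)\sqrt{k(\sigma)}.$$
It is nonnegative because $\Lambda=\chi*\chi$. Let $\kappa_1>\kappa_2\ge\dots$ be its eigenvalues, with eigenfunctions $\phi_j$. By (7), $\sqrt kR$ and $\sqrt kR'$ are eigenfunctions for the eigenvalues $p$ and $1$. The first is positive, so it is a multiple of $\phi_1$.

The exterior square of $K$ acts on $\mathrm L^2(\{t_1<t_2\})$ with kernel $\det\big(K(t_i,\sigma_j)\big)_{i,j\le2}$. This kernel is nonnegative because $\Lambda$ is log-concave. It is positive on the diagonal because $\Lambda(t)<\Lambda(0)$ for $t\ne0$. Hence the largest eigenvalue $\kappa_1\kappa_2$ is simple and $\phi_1\wedge\phi_2$ does not vanish. In other words, $\kappa_2$ is simple and $\phi_2/\phi_1$ is strictly monotone.

By simplicity, $\phi_2$ is even or odd. By monotonicity, it is odd and has a constant sign on $(0;+\infty)$. It is therefore not orthogonal to $\sqrt kR'$. We conclude that $\kappa_2=1$ and that $\phi_2$ is a multiple of $\sqrt kR'$. Thus $\lambda$ is strictly decreasing, and the kernel of $\mathrm{Id}-\mathcal A$ in $E$ is spanned by the odd function $R'$. Since $\mathcal A$ is compact on $E$, the Fredholm alternative proves i).

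*Statements ii) and iii).* By parity, it suffices to work near $-\infty$. Introduce the averaging operator $\mathcal Mf=\Lambda*(R^pf)/(2R)$, which satisfies $\mathcal M1=1$. Differentiating (7) gives
$$\lambda=p\mathcal M\lambda,\qquad \lambda^2+\lambda'=p^2\mathcal M(\lambda^2)+p\mathcal M\lambda'.$$
By Jensen's inequality,
$$-\lambda'\le p\,\mathcal M(-\lambda').\tag{29}$$
Since $\lambda$ decreases, we also have $\lambda(t)\ge p\lambda(t+1)$. Hence $p^{|t|}\le C\ell$, and $e^{|t|}\le C\ell^3$ because $p^3>e$. In particular, $R(t)/R(t+\delta)\to0$ for every $\delta>0$. By (7), $R''\sim\frac12R(\cdot+1)^p>0$, so $0\le-\lambda'\le\lambda^2$ near $-\infty$.

For $t\le-1$, (7) gives $R(t)\ge R(t+\frac12)^p/16$. Thus $|\ln R|$ grows at most exponentially. So does $\lambda(t)\le\ln R(t)-\ln R(t-1)$.

Choose $D$ so large that $\lambda^2=o(e^{D|t|})$ and $pe^{-D/2}<1$. The weight that $\mathcal M$ gives to $\{\sigma\le t+\frac12\}$ is at most $C\big(R(t+\frac12)/R(t+\frac34)\big)^p$, which tends to $0$. Consequently there is $T\ge2$ such that
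$$p\,\mathcal M(e^{D|\cdot|})<e^{D|t|}\qquad\text{for }t\le-T.\tag{30}$$
Choose $C$ such that $f=-\lambda'-C\lambda$ is nonpositive on $[-T;-T+1]$. By (29), $f\le p\mathcal Mf$. If $f$ were positive somewhere in $(-\infty;-T)$, then $fe^{-D|t|}$ would attain a positive maximum there, in contradiction with (30). This proves $|\lambda'|\le C\ell$.

It follows that $R''=(\lambda^2+\lambda')R\sim\lambda^2R$. This gives iii) and the bound on $R(t+\sigma)^p$. For $t\le-2$, we have
$$\ell(t)\le C\lambda(t+1)\le C\big(\ln R(t+1)-\ln R(t)\big),$$
which gives $\ell\le C(1+|\ln R|)$. Finally, the bound on $R^{(j)}$ is clear for $j=0,1$. If it holds up to order $j$, then $|(R^p)^{(j)}|\le C\ell^jR^p$, and (7) gives it at order $j+2$. $\square$

**Proof of Proposition 3.1.** For $p=2$, the equation is $H''+e^\tau H=e^\tau$. Its solution is $H=1-J_0(s)$ with $s=2e^{\tau/2}$, and $H_{\rm sl}=1$. The result follows from $0<1-J_0(s)<s^2/4$ and the asymptotics of the Bessel function $J_0$.

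Let $p=3/2$. Set $v=e^{-\tau}H$ and $q(v)=\frac23Q(1,v)$. The function $q$ is odd and increasing, and
$$v''+2v'+(v-1)+e^{\tau/2}q(v)=0.$$
The integral equation gives $v-1,\,v'=O(e^{\tau/2})$ at $-\infty$. The quantity
$$\mathcal E=\tfrac12e^{-\tau/2}\big(v'^2+(v-1)^2\big)+\int_0^vq$$
tends to $\int_0^1q$ at $-\infty$, and $\mathcal E'=-\frac14e^{-\tau/2}\big(9v'^2+(v-1)^2\big)$. Since $v\equiv1$ is not a solution on any interval, $\mathcal E$ is strictly decreasing. Hence the solution is global and $|v|<1$.

On $[-1;1]$, the function $\nu(v)=v-q(v)=v^3/24+v^5/128+\dots$ is an odd power series with positive coefficients, and $\nu(1)=1-2\sqrt2/3<0.0572$. Therefore
$$|\nu(v)|\le0.0572\,|v|^3,\qquad 0\le\nu(v)-v^3/24\le0.016\,v^5\quad\text{for }v\ge0.\tag{31}$$
With $s=4e^{\tau/4}$, set $\zeta=256(H-H_{\rm sl})=s^4v-16s^2+64$. Then
$$\partial_s^2\zeta+s^{-1}\partial_s\zeta+\zeta=h:=s^4\nu(v),\qquad \zeta(0)=64,\quad \partial_s\zeta(0)=0.$$
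Variation of constants gives $\zeta=\alpha J_0+\tilde\alpha Y_0$ and $\partial_s\zeta=\alpha J_0'+\tilde\alpha Y_0'$, where
$$\alpha(s)=64-\frac\pi2\int_0^s\sigma Y_0h\,d\sigma,\qquad \tilde\alpha(s)=\frac\pi2\int_0^s\sigma J_0h\,d\sigma.$$
By the asymptotics of $J_0$ and $Y_0$, it suffices to show that $\alpha$ and $\tilde\alpha$ converge at $+\infty$ and that $\alpha(+\infty)\ne0$. We use three classical facts (see [5, §13.74] and [1, Chapter 9]):
$$J_0(s)^2+Y_0(s)^2\le\frac2{\pi s}\ \text{ for }s>0,\qquad Y_0<0\ \text{ on }[4;7],\qquad |Y_1(7)|<0.31.\tag{32}$$

By (31) and (32),
$$\int_0^4\sqrt\sigma\,|h|\,d\sigma\le21.3,\qquad \sqrt s\,|\zeta(s)|\le64\sqrt{2/\pi}+\int_0^s\sqrt\sigma\,|h|\,d\sigma.$$
In particular, $|\zeta(4)|<37$. For $s\ge4$, as long as $|\zeta|\le64$, we have
$$s^2v=16-(64-\zeta)/s^2\in[8;16],\qquad\text{so}\qquad 0\le h\le235/s^2.$$
This gives $|\zeta|\le308/\sqrt s-470/s<51$. By continuity, these bounds hold for all $s\ge4$.

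For $s\ge7$, write $h=\frac{512}{3s^2}+h_1$. We have $0\le16^3-(s^2v)^3\le768\cdot115/s^2$. With (31), this yields
$$-3680\,s^{-4}\le h_1\le0.016\cdot16^5s^{-6},\qquad\text{so}\qquad |h_1|\le3680\,s^{-4}.$$
It follows from this decomposition that $\alpha$ and $\tilde\alpha$ converge. We now bound the contributions to $\alpha(+\infty)$. First,
$$\frac\pi2\int_0^4\sigma|Y_0h|\,d\sigma\le21.3\sqrt{\pi/2}<27,\qquad \int_4^7\sigma Y_0h\,d\sigma\le0,$$
$$\frac\pi2\int_7^{\infty}\sigma|Y_0h_1|\,d\sigma\le\sqrt{\pi/2}\cdot3680\cdot\tfrac25\cdot7^{-5/2}<15.$$
Next, using $(\sigma Y_1)'=\sigma Y_0$ and $Y_0'=-Y_1$, we integrate by parts twice:
$$\int_7^\infty\frac{Y_0}\sigma\,d\sigma=-\frac{Y_1(7)}7+\frac{2Y_0(7)}{49}-4\int_7^\infty\frac{Y_0}{\sigma^3}\,d\sigma\le\frac{0.31}7+\frac85\sqrt{\frac2\pi}\,7^{-5/2}<0.055.$$
The corresponding contribution is at most $\frac\pi2\cdot\frac{512}3\cdot0.055<15$. Altogether,
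$$\alpha(+\infty)>64-27-15-15>0.\qquad\square$$
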